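# Optimal Digitization of Markov Automata with Multiple Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timed objectives of Markov automata are commonly analyzed by digitization, which replaces real time by a finite counter and yields a Markov decision process. For multiple objectives, the known guarantee requires order $\Lambda^2/\varepsilon$ counter values. Here $\varepsilon$ is the precision and $\Lambda$ is the largest rate times the largest deadline. We show that $\Lambda+\sqrt{\Lambda/\varepsilon}$ states suffice, up to logarithmic factors. The guarantee covers all schedulers and keeps untimed objectives, including expected rewards, exact. It is optimal up to the logarithmic factors: every finite Markov chain that can replace time in all Markov automata has $\Omega(\Lambda+\sqrt{\Lambda/\varepsilon})$ states. Under the strong exponential time hypothesis, no algorithm that is polynomial in the model size can push the exponent of $1/\varepsilon$ below $1/3$.

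## 1 Introduction

Markov automata (MAs) [6] are transition systems with non-deterministic choices, probabilistic branching and exponentially distributed delays. They give a semantics to formalisms such as stochastic Petri nets and dynamic fault trees. Their analysis often concerns several conflicting objectives.

Consider a server that should finish one batch of jobs by a deadline while keeping its expected energy use low. A good scheduler consults the elapsed time, since hurrying pays off only if the deadline is at risk but still within reach. A finite model of the server must therefore record time in some way. How many states does this take?

Quatmann, Junges and Katoen [19] gave the first answer for multiple objectives. They cut time into steps of length $\delta$ and obtain a Markov decision process (MDP). Their main result [19, Theorem 5] says that the achievable points of this MDP approximate those of the MA. For maximal rate $\lambda$ and deadline $b$, the error bound is $1-(1+\lambda\delta)^{b/\delta}e^{-\lambda b}\approx\lambda^2b\delta/2$. With $\Lambda=\lambda b$, precision $\varepsilon$ thus takes about $\Lambda^2/(2\varepsilon)$ steps.

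This paper determines the right number of states up to logarithmic factors. We allow any finite Markov chain, called a *clock*, in place of the step counter. For a fixed number of deadlines the bounds are as follows.

| | objectives | time steps or clock states |
|---|---|---|
| digitization [19] | multiple | $O(\Lambda^2/\varepsilon)$ |
| second-order schemes [8, 13] | single | $O(\Lambda^{3/2}/\sqrt\varepsilon)$ |
| Theorem 1 | multiple | $\tilde O(\Lambda+\sqrt{\Lambda/\varepsilon})$ |
| Theorem 2, for all clocks | even single | $\Omega(\Lambda+\sqrt{\Lambda/\varepsilon})$ |

For $\varepsilon=1/\Lambda$, the first three rows are $\Lambda^3$, $\Lambda^2$ and $\tilde O(\Lambda)$. The main obstacle is that optimal values are not smooth functions of time, so high-order numerical rules do not apply directly. Convexity lets us apply them after blurring the deadline. We then show that a blur of width $R$ costs only $O(R^2/t)$ at distance $t$ from both ends of the time interval, so the clock can be coarse in the middle. A minimax argument passes from optimal values to all schedulers. Theorem 3 complements these results with a conditional lower bound for arbitrary algorithms. Proofs that are only sketched in the text are given in full in the appendix.

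**Related work.** The bound in [19] extends the single-objective bound of Guck et al. [12], which is still used in recent work on parametric MAs [11]. Schemes of order $k$ exist for single objectives in interactive Markov chains [13] and continuous-time MDPs [8]. They take $O(\Lambda^{1+1/k}\varepsilon^{-1/k})$ steps, but they optimize over switching times within each step, at a cost that grows with $k$. They do not yield an MDP. By Theorem 3, orders above three are unlikely to be possible for general MAs with polynomial work per step. Adaptive algorithms [4, 5] are fast in practice, but we know of no better worst-case bound for them. Exact threshold questions are decidable for continuous-time MDPs under Schanuel's conjecture [17].

We borrow several techniques. Smoothing a solution of a convex Bellman equation to obtain a supersolution is due to Krylov [16]; see also [2]. Positive quadrature on equidistant nodes was studied by Wilson [21]. The minimax step follows Blackwell's comparison of experiments [3] and uses realization plans [15]. The bound $\Omega(\Lambda)$ is a robust variant of the martingale argument of Aldous and Shepp [1]. Theorem 3 combines the hardness of integration [10] with iterated tent maps [20].

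## 2 Preliminaries

**Notations.** Vectors are compared componentwise, $\|\cdot\|$ is the maximum norm, and adding a scalar to a vector adds it to every entry. For $h>0$, the *random rounding* $\langle t\rangle_h$ is one of the two multiples of $h$ enclosing $t$, chosen so that its mean is $t$. The notation $\tilde O$ hides logarithmic factors.

### 2.1 Models

**Definition 1 (Markov automaton).** An MA $\mathcal M$ has a finite set of states $S=PS\uplus MS$ and an initial state. In a *probabilistic* state $s\in PS$, one of finitely many actions $\alpha$ is chosen and the successor is drawn at once from $P(s,\alpha,\cdot)$. In a *Markovian* state $s\in MS$, the successor is drawn from $P(s,\bot,\cdot)$ after an exponential delay with rate $E(s)>0$.

A *scheduler* maps finite paths, including their sojourn times, measurably to distributions over the enabled actions. As in [19], MAs are non-Zeno: under every scheduler, Markovian states are almost surely visited infinitely often.

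**Ticks and marks.** Fix $\lambda\ge\max_sE(s)$. We drive $\mathcal M$ by a Poisson process of rate $\lambda$, whose points are called *ticks*. At a tick in $s\in MS$, the MA takes its Markovian transition with probability $E(s)/\lambda$ and makes an *idle step* otherwise.

Schedulers may observe idle steps. This adds no power. Replace each action probability by its conditional expectation given the path without idle steps. The next transition and its delay depend only on the current state and action, so by induction the distribution of paths of $\mathcal M$ is unchanged.

The *time-abstract path* lists all states and steps, including idle steps, without their times. Fix time points $0=b_0<b_1<\dots<b_r$ and put $\Lambda=\lambda b_r$. The *marked path* is the time-abstract path with a mark inserted for each of $b_1,\dots,b_r$, at the Markovian state occupied at that time.

### 2.2 Objectives

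A *timed reachability objective* is the probability of visiting $G\subseteq S$ during an interval $[a,a']$ or $[a,\infty)$. We take $b_1,\dots,b_r$ to be the positive finite endpoints of all intervals in the query. Almost surely, the event then says that $G$ occurs in a part of the path delimited by marks. So it is determined by the marked path.

*Untimed objectives* are reachability probabilities and expected rewards until reaching $G$, for non-negative state and action rewards. Given the past, the sojourn time in $s\in MS$ has mean $1/E(s)$. A state reward can thus be divided by $E(s)$ and paid on the Markovian transition of $s$. Hence untimed objectives are determined by the distribution of the time-abstract path, even when their value is infinite.

## 3 Multi-objective Model Checking with Clocks

Let $\mathbb O_1,\dots,\mathbb O_d$ be objectives with relations $\rhd_i\in\{<,\le,>,\ge\}$. A point $\mathbf p\in\mathbb R^d$ is *achievable* if one scheduler satisfies $\mathbb O_i\rhd_ip_i$ for all $i$.

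**Definition 2 (Clock).** A *clock* $\mathcal C$ is a finite Markov chain with an initial state whose transitions are labeled *tick*, *silent* or *mark*. Almost every run must contain infinitely many ticks and exactly $r$ marks. The *size* of $\mathcal C$ is its number of states and transitions.

**Definition 3 (Product).** The MDP $\mathcal M\otimes\mathcal C$ has states $(s,c)$. If $s\in PS$, then $\mathcal M$ moves and the clock stays. If $s\in MS$, then the clock moves. On a tick, $\mathcal M$ also takes its Markovian transition or an idle step, as in Section 2.1. On a mark, a mark is recorded.

Schedulers of the product see its whole history. Its paths yield marked paths, on which we evaluate objectives. A finite monitor per objective turns timed reachability into ordinary reachability, so multi-objective MDP algorithms [9] apply.

*Example 1.* Let a clock count down from $b/\delta$ to $0$, with each step a tick with probability $1-e^{-\lambda\delta}$ and silent otherwise. Then it emits a mark and ticks forever. If all rates equal $\lambda$, the product is the digitization of [19] with its step counter.

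**Definition 4 (Faithful clock).** A clock is *$\varepsilon$-faithful* if the following holds for every MA $\mathcal M$ with rates at most $\lambda$. For each scheduler of one of $\mathcal M$ and $\mathcal M\otimes\mathcal C$, there is a scheduler of the other such that

1. the time-abstract paths have the same distribution, and
2. the distributions of marked paths have total variation distance at most $\varepsilon$.

Let $\mathbf p^\varepsilon$ arise from $\mathbf p$ by relaxing the thresholds of timed objectives by $\varepsilon$. Lower bounds decrease, upper bounds increase, and untimed thresholds stay fixed. Section 2.2 gives the following at once.

**Proposition 1.** *Let $\mathcal C$ be $\varepsilon$-faithful. If $\mathbf p$ is achievable in one of $\mathcal M$ and $\mathcal M\otimes\mathcal C$, then $\mathbf p^\varepsilon$ is achievable in the other.*

This is the conclusion of [19, Theorem 5], with both error terms equal to $\varepsilon$.

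**Problem statement.** Determine the least size of an $\varepsilon$-faithful clock.

## 4 Construction of Small Clocks

We measure time so that $\lambda=1$. The construction has three steps.

- It suffices to approximate optimal values over a single interval (Section 4.1).
- Blurring a deadline changes these values only slightly (Section 4.2).
- A coarse lattice reproduces them up to such a blur (Section 4.3).

Section 4.4 combines the steps.

### 4.1 From Optimal Values to All Schedulers

A *Bellman operator* on a finite set $Z$ has the form
$$F(x)(z)=\max_{a}\Big(\sum_{z'}P(z,a,z')\,x(z')-\mathrm{pen}(z,a)\Big).$$
Here $a$ ranges over finitely many actions, $P(z,a,\cdot)$ is a distribution, and the penalties satisfy $\min_a\mathrm{pen}(z,a)=0$ for all $z$. The operator $F$ is convex and monotone, commutes with adding scalars, and fixes $0$. The last three properties imply that it is non-expansive and preserves the unit ball.

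Let $T_tv$ be the solution at time $t$ of $V'=F(V)-V$ with $V(0)=v$. It is the optimal value of the following control problem [18]. At each tick in $[0,t]$, a controller who knows the past picks an action, pays its penalty and moves. At time $t$ it receives $v(z)$, where $z$ is the current state. The *greedy* controller is optimal: with time $t'$ remaining, it picks a maximizing action in $F(T_{t'}v)$.

The operators $T_t$ form a semigroup. They too are monotone, commute with scalars and fix $0$. If $\|v\|\le1$, then $\|V'\|\le2$ and $V'$ is $4$-Lipschitz.

**Definition 5 (Segment).** A *segment* $\mathcal S$ is an acyclic finite Markov chain with tick and silent transitions, one entry and one exit. Given $F$ and $v$, the exit has value $v$. The value of any other state is the expectation of $w$ over its silent transitions and of $F(w)$ over its ticks, where $w$ is the value of the successor. We write $\mathcal Sv$ for the value of the entry. The segment is *$(D,\varepsilon)$-accurate* if $\|\mathcal Sv-T_Dv\|\le\varepsilon$ for all Bellman operators $F$ and all $\|v\|\le1$.

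Segments are also monotone, commute with scalars and fix $0$.

**Proposition 2.** *Let $\mathcal S_i$ be $(b_i-b_{i-1},\varepsilon/r)$-accurate for $i=1,\dots,r$. The clock that runs $\mathcal S_1,\dots,\mathcal S_r$ in this order, emits a mark after each, and then ticks forever is $\varepsilon$-faithful.*

*Proof (sketch).* Consider a payoff with a timed part in $[0,1]$ and an arbitrarily large untimed part. Subtracting the optimal untimed value turns the latter into penalties, so accuracy bounds the error independently of it. The minimax theorem then provides one scheduler for all payoffs. See Appendix A.

### 4.2 Blurring a Deadline

**Lemma 1.** *Let $\|v\|\le1$ and $t,u\ge0$. Let $\zeta$ be a random variable with mean $0$, $|\zeta|\le R$ and $t+\zeta\ge0$. Then*
$$\mathbb E\,T_{t+\zeta}v\ \ge\ T_tv-\frac{32R^2}{1+t},\tag{1}$$
$$T_u\big(\mathbb E\,T_{t+\zeta}v\big)\ \le\ T_{u+t}v+\frac{32R^2}{1+\min\{t,u\}}.\tag{2}$$

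*Proof (sketch).* We reuse an optimal controller for a slightly different horizon by rescaling time. This changes the rate of the ticks. The first-order term of the likelihood ratio vanishes on averaging over $\zeta$. See Appendix B.1.

### 4.3 Lattice Approximation

Fix an integer $p\ge2$ and $H\in(0,1]$. Put $m=44p^3$, $h=H/m$ and $\rho=pH/2$. Both $H$ and $\rho$ are multiples of $h$.

**Lemma 2.** *There are $q_1,\dots,q_m\ge0$, at most $p$ of them non-zero, such that $\sum_jq_jQ(jh)=\int_0^HQ(x)e^{-x}dx$ for every polynomial $Q$ of degree less than $p$.*

In particular, $\sum_jq_j=1-e^{-H}$. Let $\xi$ be the sum of $p$ independent uniform variables on $[-H/2,H/2]$, so that $|\xi|\le\rho$. For vector-valued functions $f$ of time, define
$$\begin{aligned}
\Phi f(t)&=\int_0^He^{-x}F(f(t-x))\,dx+e^{-H}f(t-H),\\
\Psi f(t)&=\sum_{j=1}^mq_jF(f(t-jh))+e^{-H}f(t-H),\\
Af(t)&=\mathbb E f(t+\xi).
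\end{aligned}$$
By variation of constants, $V(t)=T_tv$ satisfies $V=\Phi V$ on $[H,\infty)$. The operator $\Psi$ is a lattice version of $\Phi$. Averaging with $A$ compares the two in both directions, with no smoothness assumption on $f$.

**Lemma 3.** *Let $f$ be measurable with $\|f\|\le1$ on $[a,\infty)$, and put $\eta=2H/p!$. On $[a+\rho+H,\infty)$,*
$$\Phi Af\le A\Psi f+\eta\qquad\text{and}\qquad\Psi Af\le A\Phi f+\eta .$$

Lemmas 2 and 3 are proved in Appendices B.2 and B.3. We now turn $\Psi$ into a segment.

**Definition 6 (Block).** Given $L>0$, $\varepsilon'\in(0,1)$ and $p\ge2$, set
$$H=\min\Big\{1,\frac{\sqrt{\varepsilon'(1+L)}}{2p+1}\Big\},\quad R=(2p+1)H,\quad\delta=\min\{1,\varepsilon'/R\},\quad t_0=3\rho+H .$$
The *block* $\mathcal B$ of length $L$ is the segment with the following states.

- *Euler states* $0,\dots,\lceil R/\delta\rceil$. State $i\ge1$ moves to $i-1$, by a tick with probability $\delta$ and silently otherwise. State $0$ is the exit.
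- *Lattice states* $t\in h\mathbb Z\cap[\rho,L+\rho+h]$. A state $t>t_0$ ticks to $t-jh$ with probability $q_j$ and moves silently to $t-H$ with probability $e^{-H}$. A state $t\le t_0$ moves silently to the Euler state $\langle t+\xi\rangle_\delta/\delta$.
- The *entry*, which moves silently to the lattice state $\langle L+\xi\rangle_h$.

If $L\le R$, the lattice states are omitted and the entry moves silently to the Euler state $\langle L\rangle_\delta/\delta$.

**Lemma 4.** *Suppose $p!\ge12L/\varepsilon'$. The block has size $O\big(p^5(1+L+\sqrt{L/\varepsilon'})\big)$. For every $F$, every $\|v\|\le1$ and all $t,u\ge\max\{0,L-1\}$,*
$$\mathcal B\,T_tv\ge T_{L+t}v-67\varepsilon'\qquad\text{and}\qquad T_u\,\mathcal Bv\le T_{u+L}v+67\varepsilon'.$$

*Proof (sketch).* By Lemma 3, the block lies between two exact evolutions. One is blurred near the exit and the other at the entry. Lemma 1 removes these blurs. See Appendix B.4.

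### 4.4 Assembling the Clock

**Proposition 3.** *For $D>0$ and $\varepsilon\in(0,1)$, there is a $(D,\varepsilon)$-accurate segment of size $O\big((1+D+\sqrt{D/\varepsilon})\,\ell^6\big)$, where $\ell=\log((2+D)/\varepsilon)$.*

*Proof.* Take the least $k\ge1$ with $2(2^k-1)\ge D$, and put $a=D/(2(2^k-1))\le1$. Split $D$ into the $J=2k=O(\ell)$ lengths
$$(L_1,\dots,L_J)=(a,\,2a,\,\dots,\,2^{k-1}a,\,2^{k-1}a,\,\dots,\,2a,\,a).$$
Both $t_j=\sum_{i<j}L_i$ and $u_j=\sum_{i>j}L_i$ are at least $L_j-1$. Let $\varepsilon'=\varepsilon/(67J)$. Take the least $p\ge2$ with $p!\ge12D/\varepsilon'$, so that $p=O(\ell)$. Let $\mathcal S$ run the corresponding blocks in the order $\mathcal B_J,\dots,\mathcal B_1$. It computes $v_J$, where $v_j=\mathcal B_j\cdots\mathcal B_1v$.

The first inequality of Lemma 4 and induction give $v_j\ge T_{t_j+L_j}v-67j\varepsilon'$. The second gives $T_{u_j}v_j\le T_{u_{j-1}}v_{j-1}+67\varepsilon'$, where $u_0=D$ and $v_0=v$. Hence $\|\mathcal Sv-T_Dv\|\le67J\varepsilon'=\varepsilon$. The size bound follows from Lemma 4 and $\sum_j\sqrt{L_j}\le\sqrt{JD}$. ∎

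**Theorem 1.** *Let $\Lambda=\lambda b_r\ge1$ and $0<\varepsilon\le1/2$. There is an $\varepsilon$-faithful clock $\mathcal C$ of size*
$$O\Big(\big(\Lambda+r\sqrt{\Lambda/\varepsilon}\big)\log^6(r\Lambda/\varepsilon)\Big).$$
*It is acyclic except for a final self-loop, and the implied constant is absolute. In particular, consider any MA $\mathcal M$ with rates at most $\lambda$ and any combination of timed reachability, untimed reachability and expected reward objectives. If $\mathbf p$ is achievable in one of $\mathcal M$ and $\mathcal M\otimes\mathcal C$, then $\mathbf p^\varepsilon$ is achievable in the other.*

*Proof.* Apply Proposition 3 to each $D_i=\lambda(b_i-b_{i-1})$ with precision $\varepsilon/r$, and use $\sum_i\sqrt{D_i}\le\sqrt{r\Lambda}$. Then apply Propositions 2 and 1. ∎

The clock does not depend on $\mathcal M$. A weighted combination of objectives can be optimized in one backward sweep over its states, as in ordinary digitization.

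## 5 Lower Bounds

### 5.1 Clocks

The size in Theorem 1 is necessary up to the logarithmic factor. This holds even for clocks with cycles, one deadline and one maximizing objective.

**Theorem 2.** *There are absolute constants $c,\varepsilon_0>0$ with the following property. Let $\lambda=1$, $r=1$, $b_1=\Lambda\ge1$ and $0<\varepsilon\le\varepsilon_0$. Suppose that, for every MA $\mathcal M$ with all rates equal to $1$ and every goal set, the maximal probabilities of reaching the goal within $[0,\Lambda]$ in $\mathcal M$ and in $\mathcal M\otimes\mathcal C$ differ by at most $\varepsilon$. Then $\mathcal C$ has at least $c\,(\Lambda+\sqrt{\Lambda/\varepsilon})$ states.*

*Proof (sketch).* A single choice can test the probability that the remaining number of ticks lies in a given window. There are $\Omega(\sqrt\Lambda)$ disjoint windows, and each needs $\Omega(1/\sqrt\varepsilon)$ clock states. The term $\Lambda$ comes from the concentration of the total number of ticks. See Appendix C.1.

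### 5.2 Arbitrary Algorithms

Algorithms that inspect the model are not subject to Theorem 2. Still, they cannot avoid a power of $1/\varepsilon$. The strong exponential time hypothesis (SETH) [14] implies that there is no $\gamma>0$ for which satisfiability of CNF formulas in $n$ variables can be decided in time $2^{(1-\gamma)n}$ times a polynomial in the formula size.

**Theorem 3.** *Assume SETH and let $\gamma>0$. No algorithm approximates maximal timed reachability probabilities of MAs within $\varepsilon$ in time $\mathrm{poly}(|\mathcal M|)\cdot\varepsilon^{-1/3+\gamma}$. This holds even for the interval $[0,1]$ and MAs with four Markovian states, all of rate $1$.*

*Proof (sketch).* Instantaneous choices decode the remaining time into a truth assignment. A satisfying assignment creates a bump of width about $2^{-n}$ and height about $4^{-n}$ in the value. See Appendix C.2.

## 6 Conclusion

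For a fixed number of deadlines, the smallest clock that replaces real time in all MAs has size $\Lambda+\sqrt{\Lambda/\varepsilon}$, up to logarithmic factors. We have not removed these factors, nor determined the optimal dependence on $r$. For arbitrary algorithms, a gap remains between the exponents $1/3$ and $1/2$. The constants in our construction are large and we have not implemented it. A practical variant is left for future work.

## A Proof of Proposition 2

Fix $\mathcal M$ and put $D_i=b_i-b_{i-1}$. A *test of depth $n$* is a pair $(f,g)$. The function $g$ is real-valued and depends on the first $n$ steps of the time-abstract path. The function $f$ takes values in $[0,1]$ and depends on these steps and on the marks placed before the $n$-th step. The tests of all depths form a convex set.

**Step 1: optimal values.** We show that the optimal expectations of $f+g$ in $\mathcal M$ and in $\mathcal M\otimes\mathcal C$ differ by at most $\varepsilon$.

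Let $Z$ be the finite set of marked path prefixes that either end with their $n$-th step, or are shorter and end in a Markovian state. Prefixes of the first kind are absorbing. At any other prefix, an action is a deterministic rule for the instantaneous choices that follow the next tick. This defines a Bellman operator $F_0$ with zero penalties.

Define $\mathrm{Mk}\,v(z)=v(z')$, where $z'$ is $z$ with a mark appended. If $z$ is absorbing or already has $r$ marks, take $z'=z$. Let $u(z)$ be the optimal expectation of $g$ from $z$. Let $w(z)$ be the optimal expectation of $f+g$ when no further marks are placed. Then
$$F_0u=u,\qquad\mathrm{Mk}\,u=u,\qquad u\le w\le u+1.$$
By backward induction over the $r$ intervals, the optimal values in the two models are
$$T_{D_1}\mathrm{Mk}\cdots T_{D_r}\mathrm{Mk}\,w\qquad\text{and}\qquad\mathcal S_1\mathrm{Mk}\cdots\mathcal S_r\mathrm{Mk}\,w,$$
with all operators formed from $F_0$. The instantaneous choices before the first tick apply the same non-expansive map to both vectors.

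All these operators are monotone, commute with scalars and fix $u$. So every intermediate vector lies between $u$ and $u+1$. The map $F(x)=F_0(u+x)-u$ is a Bellman operator, with penalties $u(z)-\sum_{z'}P(z,a,z')u(z')$. Applying $T_{D_i}$ or $\mathcal S_i$ for $F_0$ to $u+x$ gives $u$ plus the result of applying it for $F$ to $x$. Replacing one $T_{D_i}$ by $\mathcal S_i$ therefore changes the result by at most $\varepsilon/r$. This proves Step 1.

**Step 2: schedulers.** Fix a scheduler of either model, and let $\mu$ be its distribution of marked paths. In the other model, let $\mathcal F_k$ be the $\sigma$-algebra generated by the Poisson process, or by the run of the clock, up to the $k$-th tick.

Consider a scheduler of that model and a finite time-abstract path $\pi$ containing $k$ ticks. Let $x_\pi\in[0,1]$ be the product of the probabilities that the scheduler gives to the actions along $\pi$. This is an $\mathcal F_k$-measurable random variable. The family $(x_\pi)$ satisfies three linear constraints.

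- We have $x_\pi=1$ for the path of length zero.
- Appending a Markovian or idle step does not change $x_\pi$.
- If $\pi$ ends in a probabilistic state, then $x_{\pi\alpha s'}$ does not depend on $s'$, and its sum over $\alpha$ is $x_\pi$.

Conversely, every such family comes from a scheduler, obtained by taking quotients. The set $X$ of these families is convex. By the Banach–Alaoglu and Tychonoff theorems, it is compact in the product of the weak\* topologies of the spaces $L^\infty(\mathcal F_k)$.

Let $\nu_x$ be the distribution of marked paths under $x\in X$. The probability of $\pi$ with prescribed marks is the product of the transition probabilities along $\pi$ times $\mathbb E[x_\pi\mathbf 1_{\text{marks as prescribed}}]$. Hence $\nu_x(f+g)$ is affine and continuous in $x$ for every test.

Fan's minimax theorem [7] permits exchanging $\min_x$ and $\sup_y$ when $x$ ranges over a compact convex set, $y$ ranges over a convex set, and the function is affine in each variable and continuous in $x$. With Step 1, it gives
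$$\min_{x\in X}\ \sup_{(f,g)}\big(\mu(f+g)-\nu_x(f+g)\big)=\sup_{(f,g)}\ \min_{x\in X}\big(\mu(f+g)-\nu_x(f+g)\big)\le\varepsilon .$$
Take a minimizing $x$. Setting $f=0$ and scaling $g$ shows that the time-abstract distributions agree. Setting $g=0$ and taking indicators for $f$ shows that $\mu-\nu_x\le\varepsilon$ on an algebra that generates all events. So the total variation distance is at most $\varepsilon$. ∎

## B Proofs for the Construction

### B.1 Proof of Lemma 1

Put $\tau=t$ for (1) and $\tau=\min\{t,u\}$ for (2). As $V'$ is $4$-Lipschitz, $\|\mathbb ET_{t+\zeta}v-T_tv\|\le2R^2$. This settles the case $\tau\le1$. If $\tau>1$ and $R^2>\tau/4$, the error terms exceed $2$ and the claims are trivial. So assume $\tau>1$ and $R^2\le\tau/4$, which implies $R\le\tau/2$.

**Reusing a controller.** Fix a start state, a horizon $y>0$ and a terminal vector $w$ with $\|w\|\le1$. Under the greedy controller, let $K$ be the number of ticks, $X$ the final state, $Y_k$ the penalty at tick $k$, and $Y=\sum_kY_k$.

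All optimal values and terminal payoffs lie in $[-1,1]$. Hence $\mathbb EY\le2$. Likewise, the expectation of $\sum_{j\ge k}Y_j$ given the history up to the $k$-th choice is at most $2$. Since $Y^2\le2\sum_kY_k\sum_{j\ge k}Y_j$, we get $\mathbb EY^2\le8$. Thus
$$\|w'(X)-Y\|_{L^2}\le4\qquad\text{whenever }\|w'\|\le1.\tag{3}$$

For $s>-y$, run the same controller on horizon $y+s$, with time rescaled to $[0,y]$. The ticks now have rate $1+s/y$. Their density with respect to rate $1$ is $\mathcal L_s=(1+s/y)^Ke^{-s}$. At the start state we therefore have
$$T_{y+s}w'\ge\mathbb E\big[(w'(X)-Y)\mathcal L_s\big],\tag{4}$$
with equality for $s=0$ and $w'=w$.

Direct calculation gives $\mathbb E\mathcal L_s=1$, $\mathbb E\mathcal L_s^2=e^{s^2/y}$ and $\mathbb E[\mathcal L_s(K-y)]=s$. For $s^2\le y$, it follows that
$$\|\mathcal L_s-1\|_{L^2}\le\frac{\sqrt2\,|s|}{\sqrt y},\qquad\Big\|\mathcal L_s-1-\frac{s(K-y)}y\Big\|_{L^2}=\Big(e^{s^2/y}-1-\frac{s^2}y\Big)^{1/2}\le\frac{s^2}y.\tag{5}$$
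Take $\zeta$ independent of the controlled process. Since it has mean zero, for $y\ge\tau$ we obtain
$$\|\mathbb E_\zeta\mathcal L_{\pm\zeta}-1\|_{L^2}\le R^2/y.\tag{6}$$

**Inequality (1).** Take $y=t$ and $w'=w=v$, and average (4) over $s=\zeta$. By (3), (6) and Cauchy–Schwarz, $\mathbb ET_{t+\zeta}v\ge T_tv-4R^2/t$. As $t>1$, this implies (1).

**Inequality (2).** Put $w_s=T_{t+s}v$ for $|s|\le R$. Apply (3), (4) and the first bound of (5) twice: once with horizon $t$ and shift $s$, and once with horizon $t+s\ge t/2$ and shift $-s$. This gives $\|w_s-w_0\|\le8|s|/\sqrt t$.

Now take $y=u$ and $w=\mathbb E_\zeta w_\zeta$. By (4),
$$T_{u+t}v=T_{u-s}w_s\ge\mathbb E\big[(w_s(X)-Y)\mathcal L_{-s}\big].$$
Average over $s=\zeta$ and subtract $T_uw=\mathbb E[w(X)-Y]$:
$$\begin{aligned}
T_{u+t}v-T_uw&\ge\mathbb E\big[(w_0(X)-Y)(\mathbb E_\zeta\mathcal L_{-\zeta}-1)\big]+\mathbb E_\zeta\mathbb E\big[(w_\zeta-w_0)(X)\,(\mathcal L_{-\zeta}-1)\big]\\
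&\ge-\frac{4R^2}u-\frac{8\sqrt2\,R^2}{\sqrt{tu}}\ \ge\ -\frac{16R^2}\tau\ \ge\ -\frac{32R^2}{1+\tau}.\qquad∎
\end{aligned}$$

### B.2 Proof of Lemma 2

By the theorems of Farkas and Carathéodory, it suffices to show that $\int_0^HQ(x)e^{-x}dx\ge0$ whenever $\deg Q<p$ and $Q(jh)\ge0$ for $j=1,\dots,m$.

Let $M=\max_{[0,H]}|Q|$, which we may assume is positive. Markov's inequality for polynomials gives $|Q'|\le2p^2M/H$ on $[0,H]$. Hence $Q\ge-2p^2M/m>-M$, and so $Q$ attains the value $M$. It is then at least $M/2$ on an interval of length $H/(4p^2)$. The positive part of $Q$ thus contributes at least $MH/(8ep^2)$ to the integral.

On $[(j-1)h,jh]$, the negative part of $Q$ is at most the variation of $Q$ on that interval. The total variation is at most $2pM$, since $Q$ has at most $p$ monotone pieces. So the negative part contributes at most $2pMH/m$ in absolute value. The claim follows from $m=44p^3\ge16ep^3$. ∎

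### B.3 Proof of Lemma 3

Put $g=A(F\circ f)$. By convexity of $F$ and Jensen's inequality, $F\circ Af\le g$.

Averaging a function $f_0$ over one uniform variable gives a function with derivative $(f_0(t+H/2)-f_0(t-H/2))/H$ almost everywhere. Since $\|F\circ f\|\le1$, the derivative $g^{(p-1)}$ is therefore $(2/H)^p$-Lipschitz. On $[t-H,t]$, the function $g$ is thus within $1/p!$ of its Taylor polynomial of degree $p-1$ at the midpoint. Lemma 2 and $1-e^{-H}\le H$ yield
$$\Big\|\int_0^He^{-x}g(t-x)\,dx-\sum_jq_jg(t-jh)\Big\|\le\eta .$$
Consequently,
$$\Phi Af(t)\le\sum_jq_jg(t-jh)+e^{-H}Af(t-H)+\eta=A\Psi f(t)+\eta .$$
Exchanging the roles of the sum and the integral proves the other inequality. ∎

### B.4 Proof of Lemma 4

We use the following comparison principle.

**Lemma 5.** *Let $\Theta\in\{\Phi,\Psi\}$ and $\kappa,\eta'\ge0$. Let $f,g$ be bounded and measurable on $[a,\infty)$. Suppose $f\le g+\kappa$ on $[a,a+H]$, and suppose $f\le\Theta f$ and $g\ge\Theta g-\eta'$ on $(a+H,\infty)$. Then*
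$$f(t)\le g(t)+\kappa+e\eta'(t-a)/H\qquad\text{for all }t\ge a.$$
*For $\Theta=\Psi$, the same holds for functions defined only on the lattice $h\mathbb Z$.*

*Proof.* Let $M_k$ be the maximum of $\kappa$ and the supremum of the entries of $f-g$ on $[a,a+(k+1)H]$. Then $M_0=\kappa$. For $k\ge1$ and $t\in(a+kH,a+(k+1)H]$, monotonicity and commutation with scalars give
$$f(t)-g(t)\le(1-e^{-H})M_k+e^{-H}M_{k-1}+\eta'.$$
Hence $M_k\le M_{k-1}+e^H\eta'$, and the claim follows. ∎

We now prove Lemma 4. Note that $R^2\le\varepsilon'(1+L)$ and $R\le2p+1$.

**Size.** There are at most $R+R^2/\varepsilon'+2=O(p+L)$ Euler states. Since $L/H\le L+(2p+1)\sqrt{L/\varepsilon'}$, there are at most
$$mL/H+2=O\big(1+p^3L+p^4\sqrt{L/\varepsilon'}\big)$$
lattice states. Those above $t_0$ have at most $p+1$ transitions each. The $O(p^4)$ others have $O(p+L)$ transitions each. The entry has $O(p^4)$ transitions. This gives the stated size.

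**Euler states.** Let the exit have value $v$ with $\|v\|\le1$, and put $V(s)=T_sv$. For $0\le s\le1$, the map $\Delta_s(x)=x+s(F(x)-x)$ is non-expansive and preserves the unit ball. On that ball it satisfies $\|\Delta_sx-T_sx\|\le2s^2$.

Euler state $i$ has value $\Delta_\delta^iv$. Let $s=(i+\theta)\delta\le R$ with $0\le\theta<1$. The expected value of the Euler state $\langle s\rangle_\delta/\delta$ is $\Delta_{\theta\delta}\Delta_\delta^iv$. This is within $2s\delta\le2\varepsilon'$ of $V(s)$. The lemma follows if $L\le R$, so assume $L>R$.

**Lattice states.** Define $U$ on $h\mathbb Z\cap[\rho,\infty)$ by $U=AV$ up to $t_0$ and $U=\Psi U$ beyond $t_0$. Then $\|U\|\le1$. Let $\bar U$ be its piecewise linear interpolation, and put $W=A\bar U$ on $[2\rho,\infty)$.

Because $t_0+\rho=R$, the values of the lattice states up to $t_0$ are within $2\varepsilon'$ of $U$. The recurrence is non-expansive, so this holds for all lattice states. Hence
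$$\|\mathcal Bv-W(L)\|\le2\varepsilon'.\tag{7}$$

From $V=\Phi V$ and Lemma 3 we get
$$AV\ge\Psi AV-\eta\qquad\text{on }[\rho+H,\infty).\tag{8}$$
For $s\ge2\rho$, put $\zeta_s=\langle s+\xi\rangle_h+\xi'-s$, where $\xi'$ is an independent copy of $\xi$. This variable has mean zero and satisfies $s+\zeta_s\ge0$ and $|\zeta_s|\le2\rho+h\le R$.

**Upper bound.** Apply Lemma 5 for $\Psi$ to $U$ and $AV$, with $a=t_0-H$ and $\kappa=0$, using (8). It gives $U(s)\le AV(s)+6s/p!$ at all lattice points $s\ge\rho$. Since $L+\rho+h\le2L$,
$$W(L)\le\mathbb EV(L+\zeta_L)+12L/p!\le\mathbb ET_{L+\zeta_L}v+\varepsilon'.$$
For $u\ge\max\{0,L-1\}$ we have $1+L\le2(1+\min\{L,u\})$. So (2) and (7) give
$$T_u\mathcal Bv\le T_{u+L}v+(64+1+2)\varepsilon'.$$

**Lower bound.** At lattice points $s\ge\rho+H$ we have $U(s)\ge\Psi U(s)-\eta$. This follows from (8) for $s\le t_0$ and from the definition for $s>t_0$. By convexity of $F$, the interpolation satisfies $\bar U\ge\Psi\bar U-\eta$ on $[\rho+H,\infty)$. Averaging and applying Lemma 3, we obtain
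$$W\ge A\Psi\bar U-\eta\ge\Phi W-2\eta\qquad\text{on }[2\rho+H,\infty).$$
For $s\in[2\rho,2\rho+H]$, the point $\langle s+\xi\rangle_h$ lies in $[\rho,t_0]$. Hence $W(s)=\mathbb EV(s+\zeta_s)$ for these $s$.

Now suppose the exit value is $v=T_tv_0$, with $\|v_0\|\le1$ and $t\ge\max\{0,L-1\}$. By (1), on $[2\rho,2\rho+H]$,
$$V\le W+\frac{32R^2}{1+t}\le W+64\varepsilon'.$$
Lemma 5 for $\Phi$, with $a=2\rho$ and $\eta'=2\eta$, gives
$$V(L)\le W(L)+64\varepsilon'+4eL/p!\le W(L)+65\varepsilon'.$$
With (7), this is $\mathcal BT_tv_0\ge T_{L+t}v_0-67\varepsilon'$. ∎

## C Proofs for the Lower Bounds

### C.1 Proof of Theorem 2

Let $N$ be the number of clock states. In either model, let $K$ be the number of ticks before the mark. We prove the two bounds separately.

**Part 1: $N=\Omega(\sqrt{\Lambda/\varepsilon})$.** Fix $k\ge1$, an integer interval $I=[j,j')$ with $0\le j<j'$, and $a\in[0,1]$. Consider an MA in which a chain of $k$ Markovian states leads to a choice between two actions.

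- The first action enters, with probability $1/2$, a chain of $j$ Markovian states leading to the goal.
- The second enters, with probability $1/2$, such a chain of $j'$ states. With probability $a/2$ it enters the goal immediately.

All remaining probability goes to a sink. Let $x$ be the conditional probability of $K-k\in I$, given the history up to tick $k$. In either model the optimal value is
$$\tfrac12\Pr(K\ge k+j')+\tfrac12\mathbb E\big[\mathbf 1_{K\ge k}\max\{x,a\}\big].$$
Its second difference in $a$, with step $\beta$, is $\frac12\mathbb E[\mathbf 1_{K\ge k}\max\{0,\beta-|x-a|\}]$. The second differences in the two models differ by at most $4\varepsilon$.

In the product, $x=x_I(c)$ depends only on $I$ and on the current clock state $c$, which precedes the mark. If no such state has $|x_I(c)-a|<\beta$, then the second difference in the product is zero. In that case the MA itself satisfies
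$$\Pr(K\ge k,\ |x-a|\le\beta/2)\le16\varepsilon/\beta.\tag{9}$$

*Claim.* There are $\gamma\in(0,0.4]$ and $\gamma'>0$, both bounded away from zero independently of $\Lambda$, and at least $\gamma'\sqrt\Lambda$ disjoint intervals $I$ with the following property. For each $I$ there is a $k$ such that the left side of (9) is at least $\gamma'\beta$ for all $a\in[\gamma,2\gamma]$ and $\beta\le\gamma/2$.

Given the claim, take $\beta=5\sqrt{\varepsilon/\gamma'}$, which is at most $\gamma/2$ if $\varepsilon_0$ is small. Then (9) fails. So every open interval of length $2\beta$ inside $[\gamma,2\gamma]$ contains some $x_I(c)$. For each $I$, at least $\gamma/(4\beta)$ states thus have $x_I(c)\ge\gamma$. Since $\sum_Ix_I(c)\le1$, each state is counted for at most $1/\gamma$ intervals. Therefore
$$N\ge\gamma^2\gamma'\sqrt\Lambda/(4\beta)=\Omega(\sqrt{\Lambda/\varepsilon}).$$

*Proof of the claim.* Write $\pi_y(i)=e^{-y}y^i/i!$ and $X_I(y)=\sum_{i\in I}\pi_y(i)$. In the MA, $x=X_I(y)$, where $y$ is the time remaining at tick $k$. The variable $y$ has density $\pi_{\Lambda-y}(k-1)$.

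We use two consequences of Stirling's formula. First, $\pi_y(i)\le1/\sqrt y$. Second, for each $B$ there is $c_B\in(0,1]$ such that $\pi_y(i)\ge c_B/\sqrt\Lambda$ whenever $\Lambda$ is large, $y\in[\Lambda/4,\Lambda]$ and $|i-y|\le B\sqrt\Lambda$.

Let $\Lambda\ge\Lambda_0$ for a sufficiently large constant $\Lambda_0$, and put $n=\lfloor\sqrt\Lambda\rfloor$. Use $I=[j,j+n)$ and $k=\lceil\Lambda\rceil-j$, for all multiples $j$ of $n$ in $[\Lambda/3,\Lambda/2]$. Put $\gamma=c_1/4$ and $B=\gamma^{-1/2}$. Then $X_I(j)\ge2\gamma$, and Chebyshev's inequality gives $X_I(j-B\sqrt\Lambda)\le\gamma$. So each $a\in[\gamma,2\gamma]$ equals $X_I(y_a)$ for some $y_a\in[j-B\sqrt\Lambda,j]$.

For $y\ge\Lambda/4$ we have $|X_I'(y)|=|\pi_y(j-1)-\pi_y(j+n-1)|\le2/\sqrt\Lambda$. Hence $|y-y_a|\le\beta\sqrt\Lambda/4$ implies $|x-a|\le\beta/2$. On this range the density of $y$ is at least $c_{B+2}/\sqrt\Lambda$. The probability in (9) is thus at least $c_{B+2}\beta/2$.

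For $1\le\Lambda<\Lambda_0$, use the single interval $I=\{0\}$ with $k=1$ and $\gamma=0.4$. Here $x=e^{-y}$, and $y$ has density at least $e^{-\Lambda_0}$ on $[0,1]$. The probability in (9) is at least $e^{-\Lambda_0}\beta/2$. This proves the claim.

**Part 2: $N=\Omega(\Lambda)$.** We may assume that $\Lambda$ is large. All probabilities now refer to the clock. Applying the hypothesis to chains of Markovian states shows that each $\Pr(K\ge j)$ is within $\varepsilon$ of the corresponding Poisson probability. Put
$$w=20\sqrt\Lambda,\qquad\theta=\frac1{10w},\qquad\Gamma=\{|K-\Lambda|\le w\}.$$
By Chebyshev's inequality, $\Pr(\Gamma)\ge0.99$ if $\varepsilon_0\le0.003$.

Let $c_k$ be the clock state just after tick $k$, with $c_0$ the initial state. Let $\mathcal F_k$ be the history up to that point. Let $\varphi(c)$ be the expectation of $e^{\mathrm i\theta K}$ when the clock starts in $c$. The martingale $M_k=\mathbb E[e^{\mathrm i\theta K}\mid\mathcal F_k]$ equals $e^{\mathrm i\theta k}\varphi(c_k)$ for $k\le K$. It is bounded by $1$, so $\mathbb E\sum_k|M_{k+1}-M_k|^2\le1$.

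By Markov's inequality, this sum is at most $2$ with probability at least $1/2$. By Doob's maximal inequality, with probability at least $0.9$ we have $\Pr(\Gamma\mid\mathcal F_k)\ge0.9$ for all $k$. Fix a run in $\Gamma$ with both properties. For $k,l\le K$ it satisfies the following.

(a) We have $|\varphi(c_k)-e^{\mathrm i\theta(\Lambda-k)}|\le0.3$, because $|e^{\mathrm i\theta K}-e^{\mathrm i\theta\Lambda}|\le0.1$ on $\Gamma$.

(b) If $c_k=c_l$, then $|k-l|\le2w$. Indeed, from this state the remaining number of ticks is within $w$ of $\Lambda-k$ with probability at least $0.9$, and the same holds for $\Lambda-l$.

(c) We have $|\varphi(c_{k+1})-\varphi(c_k)|\le|M_{k+1}-M_k|+\theta$ for $k<K$. Hence $\sum_{k<K}|\varphi(c_{k+1})-\varphi(c_k)|^2\le4+2\theta^2K\le5$.

Cut the run into $q=\lfloor K/n\rfloor=\Omega(\sqrt\Lambda)$ consecutive pieces of $n=\lceil\pi/\theta\rceil$ ticks each, dropping the remainder. By (a), $\varphi$ changes by at least $1$ between the two ends of each piece. Suppose piece $i$ visits $N_i$ distinct states $c_k$. Erasing loops leaves at most $N_i$ of its steps, which still connect its ends. By Cauchy–Schwarz, the piece contributes at least $1/N_i$ to the sum in (c).

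By (b) and $n>2w$, each state occurs in at most two pieces. So $\sum_iN_i\le2N$, and
$$5\ge\sum_{i=1}^q\frac1{N_i}\ge\frac{q^2}{2N}.$$
Thus $N=\Omega(\Lambda)$. ∎

### C.2 Proof of Theorem 3

Start with three Markovian states of rate $1$: a goal, a sink, and a state that leads to the goal. With time $t\in[0,1]$ remaining, their values are $1$, $0$ and $x=1-e^{-t}$. By adding probabilistic states acyclically, we can form maxima and rational convex combinations of existing values. Each value is a function of $x$.

Say that a function $\psi$ has *scale* $s$ if $\psi=s(g-g')$ for the values $g,g'$ of two states. The following rules each add polynomially many states.

- A scale can be increased, by mixing with the sink.
- Multiplication by $c$ multiplies the scale by $|c|$.
- Scales add under sums.
- The maximum or minimum of $k$ functions of scale $s$ has scale $ks$.

The last rule follows from
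$$\max_i(g_i-g_i')=k\Big(\max_i\frac{g_i+\sum_{l\ne i}g_l'}k-\frac{\sum_lg_l'}k\Big).$$

Take a CNF formula with variables $0,\dots,n-1$ and $q$ non-empty clauses of at most $n$ literals each. Define $y_0=4x-1$ and $y_{j+1}=2|y_j|-1$. Their scales satisfy $s_0=5$ and $s_{j+1}=4s_j+1$, so $s_j\le6\cdot4^j$. Hence $z_j=2^{n-j}y_j$ has scale $6\cdot4^n$ for $j<n$. Represent variable $j$ by $z_j$ and its negation by $-z_j$, and put
$$\psi=\max\Big\{0,\ \min_{\text{clauses}}\ \max_{\text{literals}}\ (\pm z_j)\Big\}.$$
This function has scale $s=12qn4^n$ and is $2^{n+2}$-Lipschitz in $x$.

If $\psi(x)>0$, the signs of the $z_j$ give a satisfying assignment. So $\psi=0$ for an unsatisfiable formula.

Conversely, fix a satisfying assignment. Set $y_n=0$ and $y_j=\pm(1+y_{j+1})/2$, with the sign given by the assignment. Backward induction shows $2^{j-n}\le|y_j|\le1-2^{j-n}$ for $j<n$. This yields an $x\in(0,1/2)$ with $\psi(x)\ge1$. Then $\psi\ge1/2$ on $[x,x+2^{-n-3}]$, which is contained in $[0,1-e^{-1}]$.

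Write $\psi=s(g-g')$. Form two MAs by adding an initial Markovian state of rate $1$, leading to the state for $g$ in one MA and to the state for $g'$ in the other. Both have polynomial size. Their optimal values for deadline $1$ differ by
$$\frac1s\int_0^1e^{t-1}\,\psi(1-e^{-t})\,dt .$$
This is zero if the formula is unsatisfiable. Otherwise it is at least $2^{-n-4}/(es)$, since $dx/dt\le1$. Two approximations with precision $\varepsilon=\Theta(8^{-n}/(qn))$ therefore decide satisfiability. An algorithm as in the theorem would do so in time $2^{(1-3\gamma)n}\,\mathrm{poly}(n,q)$, contradicting SETH. ∎
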